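# On the proximity force approximation for dispersive bodies at arbitrary temperature via the enclosure method

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Casimir force between two nearly touching penetrable bodies is considered. The bodies have general shapes of size $R$, are separated by a gap of width $a$, and consist of dispersive materials in thermal equilibrium. It is shown that the proximity force approximation holds with relative error $O((a/R)\log(R/a))$, and that the constant depends neither on the materials nor on the temperature. At zero temperature the first correction has the local form predicted by the derivative expansion. At positive temperature the logarithm is present exactly when both bodies screen a static magnetic field, as in the plasma model of a metal, and its coefficient is computed. The proof expresses the force through indicator functions of the enclosure method.

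AMS: 35Q61, 35B40, 78M35, 81T55

KEY WORDS: Casimir force, Lifshitz theory, proximity force approximation, derivative expansion, Maxwell's equations, enclosure method

## 1. Introduction and statement of the results

The time domain enclosure method studies an *indicator function*: the scattered field of a source on a small ball, tested on the same ball, at a real Laplace parameter $\tau$. Ikehata [I] found its leading profile for the Maxwell system outside a curved obstacle. Adapting an argument of Lax and Phillips [LP], he transplanted the reflected field of a flat boundary to the curved one, cut it off, and bounded the remainder by an energy identity. In this paper we apply that idea to a direct problem, the Casimir force between real materials.

We use units in which $\hbar=c=k_B=1$, and write $x=(x',x_3)$.

**Assumption 1.** $D_1$ and $D_2$ are bounded open subsets of $\mathbb R^3$ with $\overline{D_1}\cap\overline{D_2}=\{0\}$. Near the origin, $D_1=\{x_3<g_1(x')\}$ and $D_2=\{x_3>g_2(x')\}$, where $g_j\in C^4$, $g_j(0)=0$ and $\nabla g_j(0)=0$. With $Q_j=\nabla^2g_j(0)$, the matrix $Q=Q_2-Q_1$ is positive definite.

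Nothing is required away from the origin. The two bodies are
$$\Omega_1=RD_1,\qquad \Omega_2=RD_2+ae_3,\qquad 0<a\ll R.$$
They are nonmagnetic, and $\Omega_j$ has permittivity $\epsilon_j(\tau)$ at the imaginary frequency $i\tau$.

**Assumption 2.** The function $\epsilon_j:(0,\infty)\to(1,\infty)$ is nonincreasing, and $\tau^2\epsilon_j(\tau)$ is nondecreasing.

For a passive material this follows from the Kramers–Kronig relation. Set
$$\epsilon_j(0)=\lim_{\tau\to0}\epsilon_j(\tau)\in(1,\infty],\qquad \lambda_j=\lim_{\tau\to0}(\tau^2\epsilon_j(\tau))^{-1/2}\in(0,\infty].$$
Dielectrics and Drude metals have $\lambda_j=\infty$. The plasma model $\epsilon_j=1+\omega_p^2/\tau^2$ has $\lambda_j=1/\omega_p$.

Let $\epsilon=\epsilon_j(\tau)$ on $\Omega_j$ and $\epsilon=1$ elsewhere. On pairs $U=(E,H)\in H(\mathrm{curl},\mathbb R^3)^2$ define
$$\mathcal M=m+\tau^{-1}\mathcal A,\qquad m(E,H)=(\epsilon E,H),\qquad \mathcal A(E,H)=(-\nabla\times H,\nabla\times E).$$
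Put $G=\mathcal M^{-1}$, and let $G_0$ be the same operator for $\epsilon\equiv1$. The $6\times6$ kernel $K(x,y)$ of $G_0-G$ is smooth outside the bodies. Let $\Gamma^e(x)$ and $\Gamma^m(x)$ be the two diagonal blocks of $K(x,x)$. The stress tensor is
$$\sigma=\sigma^e+\sigma^m,\qquad \sigma^\iota=\Gamma^\iota-\tfrac12(\operatorname{tr}\Gamma^\iota)I\quad(\iota=e,m).$$
According to the Lifshitz theory [L, DLP], the force pulling $\Omega_2$ toward $\Omega_1$ at temperature $\Theta\ge0$ is
$$F=\int_{[0,\infty)}\mathcal F(\tau)\,d\mu(\tau),\qquad \mathcal F(\tau)=-\int_{\partial W}e_3\cdot\sigma\nu\,dS.\tag{1.1}$$
Here $W$ is a bounded open set with piecewise $C^1$ boundary and outward normal $\nu$, such that $\overline{\Omega_2}\subset W$ and $\overline W\cap\overline{\Omega_1}=\emptyset$. The measure $\mu$ is $d\tau/\pi$ if $\Theta=0$. If $\Theta>0$, it has mass $\Theta$ at $0$ and mass $2\Theta$ at each point $2\pi n\Theta$, $n\ge1$. All values at $\tau=0$ are limits as $\tau\to0$; their existence is proved in Section 2. We take (1.1) as the definition of the force.

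For two half-spaces at distance $h$ we use the classical Lifshitz formula [L, DLP, BKMM]: in the gap, $\sigma e_3=p(\tau,h)e_3$, where
$$p(\tau,h)=\frac1{2\pi}\sum_{\iota=\mathrm{TM},\mathrm{TE}}\int_\tau^\infty\frac{r_1^\iota r_2^\iota}{e^{2\kappa h}-r_1^\iota r_2^\iota}\,\kappa^2\,d\kappa,\tag{1.2}$$
$$r_j^{\rm TM}=\frac{\epsilon_j\kappa-\kappa_j}{\epsilon_j\kappa+\kappa_j},\qquad r_j^{\rm TE}=\frac{\kappa-\kappa_j}{\kappa+\kappa_j},\qquad\kappa_j=\sqrt{\kappa^2+(\epsilon_j-1)\tau^2}.$$
The pressure is $P(h)=\int p(\tau,h)\,d\mu$. The *proximity force approximation* (PFA), which goes back to Derjaguin [D], replaces $F$ by
$$F_{\rm PFA}=\int_{|x'|<r_0R}P(h(x'))\,dx',\qquad h(x')=a+R(g_2-g_1)(x'/R).$$
The small number $r_0>0$ depends only on $D_1,D_2$ and is fixed in Section 2.

**Problem.** Prove the PFA for bodies of general shape, made of real materials, at any temperature. Find the size and the form of its error.

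Most measurements of the Casimir force are compared with theory through the PFA [BKMM], and its error has itself been tested experimentally [KDLF]. The earlier work may be summarized as follows.

- For spheres and plates, asymptotic evaluation of the scattering series gives the PFA for arbitrary materials [SHHMI] and its first correction [TBN, T]. The high temperature limit for Drude spheres has been solved exactly [BE].
- For general shapes, Fosco, Lombardo and Mazzitelli [FLM1] introduced the derivative expansion. It was extended to two curved bodies in [BEJK] and to real materials in [BEK]. It is a formal resummation: [BEJK] postulates it and leaves its validity to be verified. See the review [FLM2].
- At positive temperature, logarithmic corrections were found for an ideal metal sphere and a plate [B, HSMI]. Numerical computations show a marked difference between the Drude and plasma corrections [HIM]. The effect of zero modes on locality is discussed in [FM].
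- Rigorous trace formulae for Casimir energies are established in [HSW, SW, HS].

We know of no earlier proof of the PFA for penetrable bodies of general shape, and of no error bound for them. Our main result is the following.

**Theorem 1.1.** *There are constants $c_0,C>0$, depending only on $D_1$ and $D_2$, such that for $a/R\le c_0$, for all $\epsilon_1,\epsilon_2$ satisfying Assumption 2 and for all $\Theta\ge0$,*
$$|F-F_{\rm PFA}|\le C\,\frac aR\log\frac Ra\;F_{\rm PFA}.$$

The gap may thus have any size relative to the absorption and thermal wavelengths, and the contrast may be arbitrarily weak or strong. The theorem also justifies the form of the PFA that is used in practice.

**Corollary 1.1.** *With the same uniformity,*
$$F=\frac{2\pi R}{\sqrt{\det Q}}\int_a^\infty P(h)\,dh\;\Big(1+O\Big(\frac aR\log\frac Ra\Big)\Big).$$

Next we fix $a$, $\Theta$ and the materials, and let $R\to\infty$. A superscript $+$ means that $\mu$ is restricted to $\tau>0$. At zero temperature this changes nothing.

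**Theorem 1.2.** *There are numbers $\beta_1,\beta_2$, depending only on $a$, $\Theta$ and the materials, such that for all $D_1,D_2$ satisfying Assumption 1,*
$$\lim_{R\to\infty}(F^+-F^+_{\rm PFA})=\frac{\beta_0\operatorname{tr}(Q_1Q_2Q^{-1})+\beta_1\operatorname{tr}Q_1+\beta_2\operatorname{tr}Q_2}{\sqrt{\det Q}},$$
*where $\beta_0=\pi\int_a^\infty(2h-a)P^+(h)\,dh$.*

This comes from the pointwise expansion (5.2), which is the derivative expansion for real materials. At positive temperature the term $\tau=0$ can destroy it.

**Theorem 1.3.** *Let $\Theta>0$.*

*(i) If $\lambda_1=\infty$ or $\lambda_2=\infty$, then $F-F_{\rm PFA}=O(1)$ as $R\to\infty$.*

*(ii) If $\lambda_1$ and $\lambda_2$ are finite, then*
$$\lim_{R\to\infty}\frac{F-F_{\rm PFA}}{\log R}=-\frac{\Theta\operatorname{tr}Q}{16\sqrt{\det Q}\,(a+\lambda_1+\lambda_2)}.$$

Since $F_{\rm PFA}$ is of order $R$, the relative error is $O(1/R)$ for dielectrics and Drude metals. By (ii), there is no pair of shapes for which the logarithm in Theorem 1.1 can be removed. For a sphere and a plate the limit in (ii) is $-\Theta/(8(a+\lambda_1+\lambda_2))$.

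**Remark 1.1.** The numbers $\beta_1,\beta_2$ are obtained as convergent integrals of planar fields, which we do not evaluate. In Theorem 1.3(i) we do not identify a limit.

**Remark 1.2.** In [I] the parameter $\tau$ is large, so one reflection and an ordinary cut-off suffice. Here all multiple reflections contribute, $\tau$ may tend to $0$, and $\epsilon_j$ may tend to $\infty$. An ordinary cut-off then costs a factor $1/\tau$. We avoid this loss by correcting the cut-off with a horizontal potential, in the spirit of the classical device of cutting off potentials rather than fields. The transformation rule for the Maxwell system, the stationary identity (3.4) and weighted estimates of Agmon type are standard tools.

In Section 2 we reduce Theorem 1.1 to a local estimate for indicator functions, Theorem 2.1. That estimate is proved in Section 3 by transplanting the planar field. The cut-off is controlled by Lemma 3.2, whose proof occupies Section 4. Sections 5 and 6 contain the proofs of Theorems 1.2 and 1.3.

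## 2. Proof of Theorem 1.1

We write $\|\cdot\|$ for the $L^2$ norm, $\langle f,g\rangle=\int f\cdot g$ without conjugation, and $\langle y\rangle=(1+|y|^2)^{1/2}$. At a fixed $\tau>0$ it is useful to let $\epsilon_1,\epsilon_2$ range over
$$\mathcal E=[1,\infty)\cup\{z\in\mathbb C:|z-1|\le1/2\}.$$
On this set $\operatorname{Re}z\ge|z|/2\ge1/4$. Since $\mathcal A$ is skew-adjoint, $\mathcal M$ is invertible, and pairing $\mathcal MU=q$ with $\overline U$ gives the energy inequality
$$\||m|^{1/2}Gq\|\le2\||m|^{-1/2}q\|.\tag{2.1}$$
We also have $\mathcal M^T=S\mathcal MS$, where $S(E,H)=(E,-H)$. In particular $\Gamma^e$ and $\Gamma^m$ are symmetric. The next lemma holds for any measurable arrangement of the two materials.

**Lemma 2.1.** *Let $\epsilon=1$ on an open set $\Omega_0$, and let $B=B_\eta(x)$ satisfy $\overline B\subset\Omega_0$. Define*
$$f_j=\frac{\tau^3}{4\pi\varphi(\tau\eta)}\,\mathbf 1_B\,e_j\quad(j=1,\dots,6),\qquad\varphi(\xi)=\xi\cosh\xi-\sinh\xi.$$
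*Then $K$ is smooth on $\Omega_0\times\Omega_0$, and*
$$K_{ij}(x,x)=\langle f_i,(G_0-G)f_j\rangle,\qquad |K(x,x)|\le C\|f_j\|^2\le C\eta^{-3}e^{-\tau\eta}.\tag{2.2}$$
*Moreover $\nabla\cdot\sigma=0$ and $|\nabla\cdot\sigma^m|\le C\tau|K(x,x)|$ in $\Omega_0$.*

*Proof.* On $\Omega_0\times\Omega_0$ the kernel solves the homogeneous vacuum system in $x$ and the transposed system in $y$. Each entry is therefore annihilated by $\Delta_x-\tau^2$ and $\Delta_y-\tau^2$, and is smooth. The mean value theorem for $\Delta-\tau^2$ gives the identity in (2.2). The bounds follow from (2.1) and $\varphi(\xi)\ge c\,\xi^3e^{\xi/2}$.

If $(E,H)$ and $(E',H')$ solve the vacuum system and its transpose, then
$$\nabla\cdot\big(E\otimes E'+E'\otimes E-(E\cdot E')I\big)=\tau(E'\times H-E\times H').$$
The same tensor formed with $H,H'$ has the opposite divergence. This computation uses only the product rule and the equations, so it applies to $K(x,y)$ in place of $U(x)\otimes U'(y)$. $\Box$

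Thus the force is a superposition of indicator functions. It follows that $\mathcal F$ does not depend on $W$. It also follows that
$$\mathcal F(\tau)=0\quad\text{and}\quad p(\tau,h)=0\qquad\text{if }\epsilon_1=1\text{ or }\epsilon_2=1.\tag{2.3}$$
Here, for complex $\epsilon_j$, $p$ denotes the planar value of $\sigma_{33}$. Indeed, if $\epsilon_2=1$ then $W$ contains only vacuum. If $\epsilon_1=1$ we may move $\partial W$ to infinity by (2.2). In the planar case $\sigma_{33}$ is constant on the vacuum half-space and tends to zero at infinity.

We now consider the limit $\tau\to0$ under Assumption 2. The diagonal blocks of $G$ are the solution operators of the forms
$$\mathfrak a^e_\tau[v]=\int\epsilon|v|^2+\tau^{-2}|\nabla\times v|^2,\qquad \mathfrak a^m_\tau[v]=\int|v|^2+(\tau^2\epsilon)^{-1}|\nabla\times v|^2.$$
Both increase as $\tau\downarrow0$. With the convention $\infty\cdot0=0$, the limits are $\mathfrak a_0^e[v]=\int\epsilon(0)|v|^2$ on curl-free fields, and
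$$\mathfrak a_0^m[v]=\int|v|^2+\lambda^2|\nabla\times v|^2,$$
where $\lambda=\lambda_j$ in the bodies and $\lambda=\infty$ in vacuum.

**Lemma 2.2.** *Let $q\in L^2$ be real and either electric or magnetic, and let $v$ solve the corresponding limit problem. As $\tau\to0$, the field $m^{1/2}Gq$ converges in $L^2$ to $(\epsilon(0)^{1/2}v,0)$ in the electric case, and to $(\lambda\nabla\times v,v)$ in the magnetic case.*

*Proof.* An increasing family of closed nonnegative forms converges in the strong resolvent sense to its pointwise limit, which need not be densely defined [S]. Hence the solutions $v_\tau$ converge to $v$ in $L^2$. Since $\mathfrak a_\tau[v]\le\mathfrak a_0[v]=\langle q,v\rangle$, we get $\mathfrak a_\tau[v_\tau-v]\le\langle q,v_\tau-v\rangle\to0$. The other component of $Gq$ is $-\tau^{-1}\nabla\times v_\tau$ or $(\tau\epsilon)^{-1}\nabla\times v_\tau$, respectively, and the assertion follows. $\Box$

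Together with (2.2), this proves that $\sigma^e$, $\sigma^m$ and $\mathcal F$ have limits at $\tau=0$.

We turn to the local estimate. Let $0<\delta\le10^{-3}$ and $L=1/(100\delta)$. Let $u_1,u_2$ be $C^3$ functions on $\{|y'|\le2L\}$ with
$$u_j(0)=0,\qquad |s_j|\le\delta,\qquad|\nabla^2u_j|\le\delta^2,\qquad|\nabla^3u_j|\le\delta^3,\qquad s_j:=\nabla u_j(0).\tag{2.4}$$
Suppose that in the ball $B_{2L}=B_{2L}(0)$ we have $\epsilon=\epsilon_1$ for $y_3<-\frac12+u_1$, $\epsilon=\epsilon_2$ for $y_3>\frac12+u_2$, and $\epsilon=1$ in between. Outside this ball, $\epsilon$ takes these three values in any measurable way.

The subscript $\flat$ refers to the two half-spaces $y_3<-\frac12$ and $y_3>\frac12$. Let $f_j$ be the sources of Lemma 2.1 for the ball $B_{1/4}(0)$, and let $\|f\|$ be their common norm. Define
$$U_j=G_\flat f_j,\qquad J_{ij}=\langle f_i,(G-G_\flat)f_j\rangle,\qquad N_j=\|f\|+\|\langle y\rangle|m_\flat|^{1/2}U_j\|_{L^2(B_L)}.$$

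**Theorem 2.1.** *There is an absolute constant $C$ such that, for all $\tau>0$ and $\epsilon_1,\epsilon_2\in\mathcal E$,*
$$|J_{jj}|\le C\delta^2N_j^2,\qquad|J_{ij}|\le C\delta\|f\|\min(N_i,N_j),\tag{2.5}$$
$$N_j^2\le C\Lambda\|f\|^2,\qquad\text{where }\Lambda=\log\Big(2+\frac1{\tau+\delta}\Big).\tag{2.6}$$

The proof is postponed to Section 3. Put $\bar s=(s_1+s_2)/2$ and $t=e_3\cdot\sigma(0)(-\bar s,1)$. This is the vertical stress across the middle surface per unit horizontal area. In the planar case the off-diagonal entries of $\sigma$ vanish by symmetry. Hence (2.2) gives
$$t-p=\sum_{n=0,3}\Big\{\tfrac12\big(J_{n+1,n+1}+J_{n+2,n+2}-J_{n+3,n+3}\big)+\bar s\cdot(J_{n+3,n+1},J_{n+3,n+2})\Big\}.\tag{2.7}$$
The terms $n=0$ and $n=3$ are the electric and magnetic parts. Theorem 2.1 yields
$$|t-p|\le C\delta^2\Lambda e^{-\tau/4}.\tag{2.8}$$

We return to the bodies $\Omega_j$. Choose $W_0$ with piecewise $C^1$ boundary such that $\overline{D_2}\setminus\{0\}\subset W_0$, $\overline{W_0}\cap\overline{D_1}=\{0\}$, and $W_0=\{x_3>(g_1+g_2)/2\}$ near the origin. For example, take the part of a small box above this graph and add finitely many small cubes. Put $W=RW_0+\frac a2e_3$.

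For small $r_0$ and $a/R$, the boundary $\partial W$ contains the middle surface of the gap over $|x'|<r_0R$. The rest of $\partial W$ has area $O(R^2)$ and lies at distance at least $cR$ from the bodies. By (2.2), with $\mathcal F_{\rm PFA}(\tau)=\int_{|x'|<r_0R}p(\tau,h(x'))\,dx'$,
$$\mathcal F(\tau)-\mathcal F_{\rm PFA}(\tau)=\int_{|x'|<r_0R}\{t(x',\tau)-p(\tau,h(x'))\}\,dx'+O(R^{-1}e^{-c\tau R}).\tag{2.9}$$

Fix $x'$. Move the origin to the point of the middle surface over $x'$, and measure lengths in units of $h=h(x')$. Then $\tau$ becomes $\tau h$, stresses are multiplied by $h^3$, and
$$u_j(y')=\frac Rh\Big\{g_j\Big(\frac{x'+hy'}R\Big)-g_j\Big(\frac{x'}R\Big)\Big\}.$$
Since $h\ge c(a+|x'|^2/R)$, condition (2.4) holds with $\delta=C_0\sqrt{h/R}$. The ball $B_{2L}$ has original radius $O(\sqrt{hR})$. We fix $r_0$ and $c_0$ so small that $\delta\le10^{-3}$ and that this ball stays in the region where the bodies are given by the graphs. In the original units, (2.8) reads
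$$|t-p|\le\frac C{Rh^2}\log\Big(2+\frac1{\tau h+\sqrt{h/R}}\Big)e^{-\tau h/4}.\tag{2.10}$$
As $\int h^{-2}dx'\le CR/a$, we obtain
$$|\mathcal F(\tau)-\mathcal F_{\rm PFA}(\tau)|\le Ca^{-1}\log(R/a)\,e^{-\tau a/4}\qquad(\epsilon_1,\epsilon_2\in\mathcal E).\tag{2.11}$$

To get a relative bound we must bring in the contrast. The difference $\mathcal F-\mathcal F_{\rm PFA}$ is holomorphic in each $\epsilon_j$ on the disc $|\epsilon_j-1|<1/2$, and vanishes at its centre by (2.3). Suppose a function on $\mathcal E$ has these two properties and is bounded by $M$. By the Schwarz lemma it is bounded by $3M(1-1/z)$ at every real $z\ge1$. Apply this in both variables. With $\alpha_j=1-1/\epsilon_j(\tau)$ we get
$$|\mathcal F(\tau)-\mathcal F_{\rm PFA}(\tau)|\le C\alpha_1\alpha_2\,a^{-1}\log(R/a)\,e^{-\tau a/4}.\tag{2.12}$$

In (1.2) we have $\kappa\le\kappa_j\le\sqrt{\epsilon_j}\,\kappa$ and $\kappa_j^2\ge\epsilon_j\tau^2$. Hence $\alpha_j/4\le r_j^{\rm TM}\le\alpha_j$ and $0\le-r_j^{\rm TE}\le\alpha_j$, so that
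$$c\,\alpha_1\alpha_2h^{-3}e^{-2\tau h}\le p(\tau,h)\le C\alpha_1\alpha_2h^{-3}e^{-\tau h}.\tag{2.13}$$
The set where $h\le2a$ has area at least $caR$. Therefore
$$\mathcal F_{\rm PFA}(\tau)\ge c\,\alpha_1\alpha_2Ra^{-2}e^{-4\tau a}.\tag{2.14}$$
The bounds (2.12)–(2.14) extend to $\tau=0$ by passing to the limit.

Finally, $\alpha_1\alpha_2$ is nonincreasing in $\tau$, and so
$$\int\alpha_1\alpha_2e^{-\tau a/4}\,d\mu\le32\int\alpha_1\alpha_2e^{-4\tau a}\,d\mu.\tag{2.15}$$
For $\Theta=0$ this follows from the substitution $\tau\mapsto16\tau$. For $\Theta>0$, group the frequencies into consecutive blocks of sixteen. Now (2.12), (2.14) and (2.15) prove Theorem 1.1. $\Box$

*Proof of Corollary 1.1.* Let $\mathrm{Ar}(z)$ be the area of $\{|x'|<r_0R:h(x')<a+z\}$. Then
$$|\mathrm{Ar}(z)-2\pi Rz/\sqrt{\det Q}|\le Cz^2\qquad(z\ge0).$$
For small $z/R$ this is seen in polar coordinates, where the cubic Taylor term of $g_2-g_1$ is odd and does not contribute. For other $z$ it is trivial. The function $p$ decreases in $h$, and $\mathcal F_{\rm PFA}=-\int_0^\infty\partial_hp(\tau,a+z)\,\mathrm{Ar}(z)\,dz$. Integration by parts and (2.13) give
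$$\Big|\mathcal F_{\rm PFA}-\frac{2\pi R}{\sqrt{\det Q}}\int_a^\infty p\,dh\Big|\le C\int_0^\infty z\,p(\tau,a+z)\,dz\le C\alpha_1\alpha_2a^{-1}e^{-\tau a}.$$
It remains to use (2.14), (2.15) and Theorem 1.1. $\Box$

## 3. Proof of Theorem 2.1

First we flatten the two surfaces. Multiply $u_j$ by a cut-off equal to $1$ on $|y'|\le L$ and supported in $|y'|<2L$. Then $|u_j|\le1/25$ and $|\nabla u_j|\le C\delta$ on $\mathbb R^2$. Fix a smooth $\theta$ with $\theta=0$ on $(-\infty,\frac14]$, $\theta=1$ on $[\frac12,\infty)$ and $0\le\theta'\le8$. Define
$$X(y)=\theta(-y_3)u_1(y')+\theta(y_3)u_2(y'),\qquad\Phi(y)=y+X(y)e_3.$$
Since $|\partial_3X|\le1/2$, the map $\Phi$ is a diffeomorphism. It is the identity for $|y_3|\le1/4$, and $\tilde m:=m\circ\Phi$ equals $m_\flat$ in $B_L$.

Pull back $E$ and $H$ as one-forms. The operator $\mathcal M$ becomes $\tilde{\mathcal M}=\tilde m(I+V)+\tau^{-1}\mathcal A$, where the matrix
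$$I+V=\begin{pmatrix}(1+\partial_3X)I_2&-\nabla'X\\-\nabla'X^T&\dfrac{1+|\nabla'X|^2}{1+\partial_3X}\end{pmatrix}\tag{3.1}$$
acts on both fields. This matrix is real, symmetric, bounded and uniformly positive. Hence $\tilde G=\tilde{\mathcal M}^{-1}$ satisfies (2.1) with $\tilde m$ and another absolute constant. The sources are unchanged, so $J_{ij}=\langle f_i,(\tilde G-G_\flat)f_j\rangle$.

Let $X_1$ be obtained from $X$ by replacing $u_j$ with $s_j\cdot y'$. Let $V_1$ be the part of (3.1) linear in $\nabla X$, evaluated at $X_1$. In $B_L$,
$$|V|\le C\delta\langle y\rangle,\qquad|V-V_1|\le C\delta^2\langle y\rangle^2.\tag{3.2}$$
With $O=\operatorname{diag}(-1,-1,1)$ we have $OV_1(Oy)O=-V_1(y)$. Thus $V_1$ is odd under the rotation by $\pi$ about the $y_3$-axis.

We use two norms:
$$\|U\|_\flat=\||m_\flat|^{1/2}U\|,\qquad\|q\|_-^2=\||m_\flat|^{-1/2}q\|^2_{L^2(B_L)}+\|q\|^2_{L^2(\mathbb R^3\setminus B_L)}.$$
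By the energy inequality, both $|\langle q',\tilde Gq\rangle|$ and $|\langle q',G_\flat q\rangle|$ are at most $C\|q'\|_-\|q\|_-$.

**Lemma 3.1.** *Let $q,q'\in L^2$, and let $Y,Y^*\in H(\mathrm{curl})^2$ be supported in $B_L$. Put $\rho=q-\mathcal M_\flat Y$ and $\rho^*=q'-\mathcal M_\flat^TY^*$. Then*
$$|\langle q',(\tilde G-G_\flat)q\rangle|\le C\|q'\|_-\big(\|\rho\|_-+\|VY\|_\flat\big),\tag{3.3}$$
$$\langle q',(\tilde G-G_\flat)q\rangle=-\langle Y^*,m_\flat VY\rangle+\langle\rho^*-m_\flat VY^*,\tilde G(\rho-m_\flat VY)\rangle-\langle\rho^*,G_\flat\rho\rangle.\tag{3.4}$$

*Proof.* We have $\tilde{\mathcal M}Y=\mathcal M_\flat Y+m_\flat VY$. Hence $G_\flat q=Y+G_\flat\rho$ and $\tilde Gq=Y+\tilde G(\rho-m_\flat VY)$, which gives (3.3). Furthermore,
$$\langle q',G_\flat q\rangle=\langle q',Y\rangle+\langle Y^*,\rho\rangle+\langle\rho^*,G_\flat\rho\rangle.$$
Subtracting this from the corresponding identity for $\tilde G$ gives (3.4). $\Box$

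It remains to choose $Y$. A hat denotes the Fourier transform in $y'$, with dual variable $k$. Let $T_\alpha$ be the multiplier $-ik_\alpha/|k|^2$ for $\alpha=1,2$, and put $T=(T_1,T_2,0)$. We write $\|Tq\|=\sum_\alpha\|T_\alpha q\|$, and similarly for $TTq$. Fix a smooth radial $\chi$ with values in $[0,1]$, equal to $1$ on $B_{L/2}$ and supported in $B_L$, with $|\nabla\chi|\le C\delta$.

**Lemma 3.2.** *Let $U=(E,H)=G_\flat q$. The following hold with constants independent of $\tau,\delta,\epsilon_1,\epsilon_2$.*

*(i) For $n\ge1$, $\ \|\langle y\rangle^nU\|_\flat\le C_n\big(\|\langle y\rangle^nq\|+\tau^{-1}\|\langle y\rangle^{n-1}U\|_\flat\big)$.*

*(ii) If $\hat q$ vanishes near $k=0$, then $\|\langle y\rangle U\|_\flat\le C\big(\|\langle y\rangle q\|+\|Tq\|\big)$.*

*(iii) For such $q$, the field $Y[q]=\chi U+\big((T\cdot E)\nabla\chi,\,(T\cdot H)\nabla\chi\big)$ belongs to $H(\mathrm{curl})^2$ and satisfies*
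$$\|Y[q]-\chi U\|_\flat+\|\mathcal M_\flat Y[q]-\chi q\|_-\le C\delta^2\big(\|\langle y\rangle Tq\|+\|TTq\|\big).$$

We prove this lemma in Section 4. Fix a smooth radial $\omega$ with $\omega=0$ for $|k|\le1$ and $\omega=1$ for $|k|\ge2$. For $0<k_0\le1$, split $f_j=f^<+f^>$ with $\hat f^>=\omega(k/k_0)\hat f_j$. The $L^2(dy_3)$ norms of $\hat f_j$ and $\nabla_k\hat f_j$ are at most $C\|f\|$, both uniformly in $k$ and in $L^2(dk)$. Plancherel's theorem gives
$$\begin{gathered}\|f^<\|\le Ck_0\|f\|,\qquad\|\langle y\rangle f^<\|+\|\langle y\rangle f^>\|\le C\|f\|,\\ \|Tf^>\|^2\le C\log(2+k_0^{-1})\|f\|^2,\qquad\|\langle y\rangle Tf^>\|+\|TTf^>\|\le Ck_0^{-1}\|f\|.\end{gathered}\tag{3.5}$$

We first prove (2.6). If $\tau\ge1/2$, it follows from (i). Otherwise take $k_0=\tau+\delta$ and apply (ii) to $f^>$. The weighted norm of $G_\flat f^<$ on $B_L$ is at most $C\|f\|$. This follows from (i) when $\tau\ge\delta$, and from (2.1) and $\langle y\rangle\le C/\delta$ when $\tau<\delta$. This proves (2.6).

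Now take $k_0=\delta$ and set $Y_j=Y[f^>]$. Since $\chi f_j=f_j$, we have $f_j-\chi f^>=\chi f^<$. From (iii), (3.5) and (2.1) we obtain
$$\|Y_j-\chi U_j\|_\flat+\|f_j-\mathcal M_\flat Y_j\|_-\le C\delta\|f\|.\tag{3.6}$$
Consequently
$$\|Y_j\|_\flat\le C\|f\|,\qquad\|\langle y\rangle Y_j\|_\flat\le CN_j,\qquad\|VY_j\|_\flat\le C\delta N_j.$$
Put $Y_i^*=SY_i$ for $i\le3$ and $Y_i^*=-SY_i$ for $i\ge4$. Then $f_i-\mathcal M_\flat^TY_i^*$ obeys the same bound as the residual in (3.6). Formula (3.4) becomes
$$J_{ij}=-\langle Y_i^*,m_\flat VY_j\rangle+\langle m_\flat VY_i^*,\tilde G\,m_\flat VY_j\rangle+O\big(\delta^2\|f\|(N_i+N_j)\big).\tag{3.7}$$

The first term is at most $C\delta\|f\|\min(N_i,N_j)$, since the weight in (3.2) may be put on either factor. The other two terms are at most $C\delta^2N_iN_j$, and $\delta N_i\le C\|f\|$ for every $i$. This gives the second inequality in (2.5).

The construction commutes with the rotation $O$. So $Y_j$ and $Y_j^*$ have the same parity as $f_j$, and
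$$\langle Y_j^*,m_\flat V_1Y_j\rangle=0.\tag{3.8}$$
For $i=j$ we may therefore replace $V$ by $V-V_1$ in the first term of (3.7). Then (3.2) gives the first inequality in (2.5). $\Box$

## 4. Proof of Lemma 3.2

Let $w_l=\langle y\rangle/(1+\langle y\rangle/l)$. These functions are bounded, increase to $\langle y\rangle$ as $l\to\infty$, and satisfy $|\nabla w_l|\le1$. For a bounded smooth $w$ with bounded gradient,
$$\mathcal M_\flat(wU)=wq+\tau^{-1}(-\nabla w\times H,\nabla w\times E).$$
Take $w=w_l^n$, apply (2.1) and let $l\to\infty$. This proves (i).

Now suppose that $\hat q$ vanishes near $k=0$. The coefficient $m_\flat$ depends only on $y_3$, so $G_\flat$ commutes with horizontal multipliers. Hence $\hat U$ also vanishes near $k=0$, and $T_\alpha U=G_\flat T_\alpha q$.

Since $T\cdot\nabla$ is the identity, the formula for a double vector product gives
$$E=\nabla(T\cdot E)-T\times(\nabla\times E).$$
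In particular $T\cdot E\in H^1$, and
$$\nabla\times\big(wE+(T\cdot E)\nabla w\big)=w\nabla\times E-\nabla w\times\big(T\times(\nabla\times E)\big).\tag{4.1}$$
The same identities hold for $H$. The point is that the error in (4.1) contains only the curl of the field, and the equations supply a factor $\tau$ for it. Writing $q=(q^e,q^m)$, they read
$$\nabla\times E=\tau(q^m-H),\qquad\nabla\times H=\tau(\epsilon_\flat E-q^e).$$
Put $U_w=wU+\big((T\cdot E)\nabla w,(T\cdot H)\nabla w\big)$. Then $\mathcal M_\flat U_w=wq+(r^e,r^m)$, where
$$\begin{aligned}r^e&=\epsilon_\flat(T\cdot E)\nabla w+\nabla w\times\big(T\times(\epsilon_\flat E-q^e)\big),\\ r^m&=(T\cdot H)\nabla w-\nabla w\times\big(T\times(q^m-H)\big).\end{aligned}$$
No negative power of $\tau$ is left. Since $T$ commutes with $\epsilon_\flat$, we have the pointwise bound
$$\big||m_\flat|^{1/2}(U_w-wU)\big|+\big||m_\flat|^{-1/2}(r^e,r^m)\big|\le C|\nabla w|\sum_{\alpha=1}^2\Big(\big||m_\flat|^{1/2}T_\alpha U\big|+|T_\alpha q|\Big).\tag{4.2}$$

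By (2.1), the sum in (4.2) has $L^2$ norm at most $C\|Tq\|$. Take $w=w_l$ and apply (2.1) to $U_w$. We get $\|w_lU\|_\flat\le C(\|w_lq\|+\|Tq\|)$, and (ii) follows as $l\to\infty$.

Finally take $w=\chi$. The gradient of $\chi$ is supported in $|y|\ge L/2$, so $|\nabla\chi|\le C\delta^2\langle y\rangle$. Applying (ii) to the source $T_\alpha q$ gives
$$\|\langle y\rangle T_\alpha U\|_\flat\le C\big(\|\langle y\rangle Tq\|+\|TTq\|\big).$$
Inserting these two bounds into (4.2) proves (iii). $\Box$

## 5. Proof of Theorem 1.2

We begin in the setting of Theorem 2.1, with fixed real $\epsilon_1,\epsilon_2$ and with $\tau$ in a compact subset of $(0,\infty)$. Constants may now depend on these data. By Lemma 3.2(i) and induction, $G_\flat$ and its transpose are bounded on each weighted space $\langle y\rangle^{-n}L^2$. By the resolvent identity they depend continuously on $\tau$ there.

Put $A_j=\nabla^2u_j(0)$. Let $V_2$ be the part of the Taylor expansion of (3.1) that is quadratic in $(s_1,s_2)$ or linear in $(A_1,A_2)$. The bounded multiplication operator $\mathcal B=\tilde{\mathcal M}-\mathcal M_\flat$ satisfies
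$$|\mathcal B|\le C\delta\langle y\rangle,\qquad|\mathcal B-m_\flat V_1|\le C\delta^2\langle y\rangle^2,\qquad|\mathcal B-m_\flat(V_1+V_2)|\le C\delta^3\langle y\rangle^3.$$
In $B_L$ this is Taylor's formula. Outside $B_L$ it holds because $\delta\langle y\rangle\ge1/100$. From
$$\tilde G-G_\flat=-G_\flat\mathcal BG_\flat+G_\flat\mathcal BG_\flat\mathcal BG_\flat-G_\flat\mathcal B\tilde G\mathcal BG_\flat\mathcal BG_\flat$$
we obtain, with $U_i^*=G_\flat^Tf_i$,
$$J_{ij}=-\langle U_i^*,m_\flat(V_1+V_2)U_j\rangle+\langle m_\flat V_1U_i^*,G_\flat m_\flat V_1U_j\rangle+O(\delta^3).\tag{5.1}$$

Insert (5.1) into (2.7). For $i=j$ the term linear in the slopes vanishes by parity. So, up to $O(\delta^3)$, the difference $t-p$ is a quadratic form in $(s_1,s_2)$ plus a linear form in $(A_1,A_2)$. These forms are invariant under horizontal rotations and reflections, because $t$ is. They are therefore combinations of $s_i\cdot s_j$ and $\operatorname{tr}A_j$.

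Return to the original units and write $g_j^R(x')=Rg_j(x'/R)$. For fixed $\tau>0$ and $x'=\sqrt R\,z$ with $z$ fixed, we have shown that
$$t-p=\sum_{i,j=1}^2c_{ij}(\tau,h)\,\nabla g_i^R\cdot\nabla g_j^R+\sum_{j=1}^2b_j(\tau,h)\,\Delta g_j^R+O(R^{-3/2}).\tag{5.2}$$
The coefficients, with $c_{12}=c_{21}$, are determined by (5.1). They are continuous in $h$ and depend only on $\tau$, $h$ and the materials. Applying (2.8) to quadratic polynomials $u_j$ and letting $\delta\to0$, we find
$$h|c_{ij}|+|b_j|\le Ch^{-2}\log\big(2+(\tau h)^{-1}\big)e^{-\tau h/4}.\tag{5.3}$$

One combination of the coefficients is fixed by tilt invariance, as observed in [BEJK]. For parallel half-spaces with slope $s$ and vertical distance $h$, we have $t=p(\tau,h/\sqrt{1+|s|^2})$. Hence
$$\sum_{i,j}c_{ij}=-\tfrac12h\,\partial_hp.\tag{5.4}$$

Now substitute $x'=\sqrt R\,z$ in (2.9) and integrate over $\tau>0$. The last term of (2.9) contributes $o(1)$. By (2.10), $R|t-p|$ is bounded by the integrable function
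$$C(a+|z|^2)^{-2}\log\big(2+(\tau a)^{-1}\big)e^{-\tau a/4}.$$
Dominated convergence and (5.2) give
$$\lim_{R\to\infty}(F^+-F^+_{\rm PFA})=\int_{\tau>0}\int_{\mathbb R^2}\Big\{\sum_{i,j}c_{ij}\,Q_iz\cdot Q_jz+\sum_jb_j\operatorname{tr}Q_j\Big\}\,dz\,d\mu,$$
where now $h=a+\frac12Qz\cdot z$. In polar coordinates for $Q^{1/2}z$, the inner integral equals
$$\frac{2\pi}{\sqrt{\det Q}}\int_a^\infty\Big\{(h-a)\sum_{i,j}c_{ij}\operatorname{tr}(Q_iQ_jQ^{-1})+\sum_jb_j\operatorname{tr}Q_j\Big\}\,dh.$$
Each term is integrable with respect to $dh\,d\mu$ on $\tau>0$, by (5.3).

Put $\mathsf t=\operatorname{tr}(Q_1Q_2Q^{-1})=\operatorname{tr}(Q_2Q_1Q^{-1})$. Since $Q=Q_2-Q_1$, we have
$$\operatorname{tr}(Q_1^2Q^{-1})=\mathsf t-\operatorname{tr}Q_1,\qquad\operatorname{tr}(Q_2^2Q^{-1})=\mathsf t+\operatorname{tr}Q_2.$$
The limit therefore has the stated form, with
$$\beta_j=2\pi\int_{\tau>0}\int_a^\infty\big\{b_j+(-1)^j(h-a)c_{jj}\big\}\,dh\,d\mu\qquad(j=1,2).$$
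The coefficient of $\mathsf t$ is found from (5.4) by an integration by parts, and equals $\beta_0$. $\Box$

## 6. Proof of Theorem 1.3

By Theorem 1.2, it is enough to study $\Theta\{\mathcal F(0)-\mathcal F_{\rm PFA}(0)\}$. We work in units of the local gap $h$, so that $\lambda_j$ becomes $l_j=\lambda_j/h$. Let $\mathbf U_j$ be the limit of $m_\flat^{1/2}U_j$ as $\tau\to0$, given by Lemma 2.2. At fixed $\delta$ the inequalities (2.5) pass to this limit, with $N_j$ computed from $\mathbf U_j$.

When $l_1,l_2<\infty$, put $d=1+l_1+l_2$. Let $b(y_3)=1$ in the gap and $b(y_3)=e^{-(|y_3|-1/2)/l_j}$ in the $j$-th half-space. For a horizontal unit vector $e$ define
$$\mathbf h(y')=\frac1{2\pi d}\,\frac{e-2(e\cdot y')y'/|y'|^2}{|y'|^2},\qquad Z=\mathbf 1_{\{|y'|>1\}}\big(l\,b'\,e_3\times\mathbf h,\ b\,\mathbf h\big).$$
Here $l=l_j$ in the $j$-th half-space, and the first component of $Z$ is zero in the gap. Away from $y'=0$, the field $\mathbf h$ is the inverse Fourier transform of $k(k\cdot e)/(d|k|^2)$.

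**Lemma 6.1.** *(i) For $j=1,2,3$, the norm $\|\langle y\rangle\mathbf U_j\|$ is finite and depends only on $\epsilon_1(0)$ and $\epsilon_2(0)$.*

*(ii) Let $l_1,l_2<\infty$. Then $\langle y\rangle\mathbf U_6\in L^2$. For $j=4,5$ and $e=e_{j-3}$, we have $\langle y\rangle(\mathbf U_j-Z)\in L^2$.*

*(iii) Let $l_1,l_2<\infty$. Let $q$ be a real horizontal magnetic source supported in the gap, with $\hat q=0$ for $|k|>2$. Put $\bar q(k)=\int\hat q\,dy_3$. Then*
$$\lim_{\tau\to0}\langle q,G_\flat q\rangle=\frac1{4\pi^2d}\int\frac{|k\cdot\bar q|^2}{|k|^2}\,dk+O\big(\||k|\hat q\|^2\big).$$

*The bounds in (ii) and (iii) are locally uniform in $l_1,l_2\in(0,\infty)$.*

*Proof.* The electric limit problem is electrostatics, and outside the source ball its solution is the field of a point dipole between the half-spaces. If some $\epsilon_j(0)$ is finite, the series of image dipoles converges geometrically, and the field is $O(|y|^{-3})$. If both are infinite, finiteness of the energy forces the two half-spaces to have the same potential. The potential then solves a Dirichlet problem in the slab and decays exponentially. This proves (i).

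For the magnetic problem, the part $f^>$ of the source with $k_0=1$ is covered by Lemma 3.2(ii), uniformly in $\tau$. So only $|k|\le2$ needs attention.

In the gap the field is curl-free, so $\hat H=(ik\psi,\partial_3\psi)$ for a scalar $\psi(k,y_3)$. Put $\ell_j=(|k|^2+l_j^{-2})^{-1/2}$. In the $j$-th half-space, the extension of the tangential trace with least energy is
$$\hat H=\big(ik,\ \mp|k|^2\ell_j\big)\,\psi(\pm\tfrac12)\,e^{-(|y_3|-1/2)/\ell_j},\tag{6.1}$$
with the upper signs for $j=2$. Its energy is $|k|^2\ell_j|\psi(\pm\frac12)|^2$. Thus, for a source with transform $(\hat q',\hat q_3)$ and every $\phi\in H^1(-\frac12,\frac12)$,
$$\int\partial_3\psi\,\partial_3\bar\phi+|k|^2\Big\{\int\psi\bar\phi+\ell_1\psi\bar\phi(-\tfrac12)+\ell_2\psi\bar\phi(\tfrac12)\Big\}=\int\big(\hat q_3\,\partial_3\bar\phi-ik\cdot\hat q'\,\bar\phi\big).$$
The form on the left is analytic in $\xi=|k|^2$ near $[0,\infty)$ and is invertible for $\xi>0$. At $\xi=0$ its kernel consists of the constants, and its $\xi$-derivative on the function $1$ equals $d$. Its inverse is therefore $(1\otimes1)/(d\xi)$ plus an analytic operator. This gives (iii).

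For the ball sources, $\int\hat f_j\,dy_3$ is $e_j$ times an analytic function of $|k|^2$ equal to $1$ at $k=0$. Hence $\psi$ is smooth in $k$ for $j=6$, while for $j=4,5$
$$\psi=-\frac{ik\cdot e}{d|k|^2}+\text{a smooth function of }k.$$
By (6.1), the only singular term of $\hat H$ is $b\,k(k\cdot e)/(d|k|^2)$, and the only singular term of the transform of $\nabla\times H$ is $b'e_3\times k(k\cdot e)/(d|k|^2)$. The remaining terms are smooth in $k$ and decay exponentially in $y_3$, together with their $k$-derivatives. This proves (ii). $\Box$

By Lemma 6.1(i) and (2.5), the electric part of (2.7) is $O(\delta^2)$ at $\tau=0$, uniformly in $h$. Its contribution to (2.9) is at most $CR^{-1}\int h^{-2}dx'=O(1)$.

**The case $\lambda_1=\infty$ or $\lambda_2=\infty$.** A body with $\lambda_j=\infty$ does not appear in the form $\mathfrak a_0^m$. So the limit of $\sigma^m$ is that of a single body. By Lemma 2.1 this limit is divergence-free in vacuum, and is bounded by the inverse cube of the distance to that body. The argument for (2.3) shows that the magnetic parts of $\mathcal F(0)$ and $p(0,h)$ vanish. This proves Theorem 1.3(i).

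**The case $\lambda_1,\lambda_2<\infty$.** Now $N_6$ is bounded. By (2.5), all terms of (2.7) other than $\frac12(J_{44}+J_{55})$ are $O(\delta^2)$ at $\tau=0$. Put
$$s=s_2-s_1,\qquad A=A_2-A_1,\qquad\Lambda_0=\log(1/\delta).$$
We claim that at $\tau=0$
$$J_{44}+J_{55}=\frac{\Lambda_0}{4\pi}\Big(\frac{|s|^2}{d^3}-\frac{\operatorname{tr}A}{d^2}\Big)+O(\delta^2\Lambda_0^{1/2}).\tag{6.2}$$

Let $j\in\{4,5\}$. By (3.6) and Lemmas 2.2 and 6.1, for fixed $\delta$ and all sufficiently small $\tau$,
$$\|\langle y\rangle(m_\flat^{1/2}Y_j-\chi Z)\|\le C,\qquad\|\langle y\rangle\chi Z\|\le C\Lambda_0^{1/2}.\tag{6.3}$$
The remainder in (3.7) is $O(\delta^2\Lambda_0^{1/2})$ by (2.6). We evaluate the two main terms.

In the first term, replace $V$ by $V-V_1$ using (3.8), and then $m_\flat^{1/2}Y_j$ by $\chi Z$ using (6.3). The error is $O(\delta^2\Lambda_0^{1/2})$. Both components of $Z$ are horizontal, so only the block $\partial_3X\,I_2$ of $V$ contributes. This block is supported in the gap, and $\int\partial_3X\,dy_3=u_2-u_1$. Since $|\mathbf h|^2=(2\pi d)^{-2}|y'|^{-4}$, the cubic Taylor remainder and the region $|y'|>L/4$ each contribute $O(\delta^2)$. Therefore
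$$\begin{aligned}\langle Y_j^*,m_\flat VY_j\rangle&=\int_{1<|y'|<L/4}\tfrac12(Ay'\cdot y')\,|\mathbf h|^2\,dy'+O(\delta^2\Lambda_0^{1/2})\\&=\frac{\operatorname{tr}A}{8\pi d^2}\,\Lambda_0+O(\delta^2\Lambda_0^{1/2}).\end{aligned}\tag{6.4}$$

For the second term, define a horizontal magnetic source $q$, supported in the gap, by
$$\hat q=\{\omega(k/\delta)-\omega(k)\}\ i\{\theta'(y_3)s_2-\theta'(-y_3)s_1\}\cdot\nabla_k\frac{k(k\cdot e)}{d|k|^2}.$$
Without the first factor, this would be the transform of $\partial_3X_1\,\mathbf h$, which is homogeneous of degree $-1$ in $y'$.

Let $\Psi$ be any smooth function on $\mathbb R^2\setminus\{0\}$ that is homogeneous of degree $-1$. The inverse transform of $(1-\omega)\hat\Psi$ differs from $\mathbf 1_{\{|y'|>1\}}\Psi$ by an $L^2$ function. The $L^2$ norm of this difference is unchanged under $\Psi(y')\mapsto\delta\Psi(\delta y')$. Applying this at the scales $1$ and $1/\delta$, we get
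$$\|q-\mathbf 1_{\{1<|y'|<1/\delta\}}\,\partial_3X_1\,\mathbf h\|\le C\delta.$$
We also have $|\nabla'X|\le C\delta$ and $|\partial_3(X-X_1)|\le C\delta^2\langle y'\rangle^2$ in $B_L$. Together with (3.1) and (6.3), these bounds give
$$\|m_\flat VY_j-q\|_-+\|m_\flat VY_j^*-q\|_-\le C\delta,\qquad\|q\|\le C\delta\Lambda_0^{1/2}.$$
So the second term of (3.7) equals $\langle q,\tilde Gq\rangle+O(\delta^2\Lambda_0^{1/2})$.

Next we replace $\tilde G$ by $G_\flat$. The function $\hat q$ is supported in $\delta\le|k|\le2$, where $|\hat q|+|k||\nabla_k\hat q|\le C\delta/|k|$. Hence
$$\|\langle y\rangle q\|+\|Tq\|\le C,\qquad\|\langle y\rangle Tq\|+\|TTq\|\le C/\delta.$$
By Lemma 3.2, the field $Y=Y[q]$ satisfies $\|q-\mathcal M_\flat Y\|_-+\|VY\|_\flat\le C\delta$. Then (3.3) shows that the replacement costs $O(\delta^2\Lambda_0^{1/2})$.

Now let $\tau\to0$ and apply Lemma 6.1(iii), whose error term is $O(\delta^2)$. Let $n(k)$ be a horizontal unit vector orthogonal to $k$. A direct differentiation gives
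$$\frac k{|k|}\cdot\bar q=i\{\omega(k/\delta)-\omega(k)\}\,\frac{(s\cdot n)(e\cdot n)}{d|k|}.$$
Summing over $e=e_1,e_2$, we obtain
$$\sum_e\lim_{\tau\to0}\langle q,G_\flat q\rangle=\frac1{4\pi^2d^3}\int_{\delta<|k|<1}\frac{(s\cdot n)^2}{|k|^2}\,dk+O(\delta^2)=\frac{|s|^2}{4\pi d^3}\,\Lambda_0+O(\delta^2).$$
This and (6.4) prove (6.2).

Finally, return to the original units. Put $x'=\sqrt R\,z$ and $\lambda_*=\lambda_1+\lambda_2$. For fixed $z$, as $R\to\infty$,
$$h\to a+\tfrac12Qz\cdot z,\qquad\sqrt R\,s\to Qz,\qquad RA/h\to Q,\qquad\Lambda_0/\log R\to\tfrac12,$$
and $d=(h+\lambda_*)/h$. From (2.7) and (6.2),
$$\frac{R\,(t-p)}{\log R}\longrightarrow\frac1{16\pi}\Big\{\frac{|Qz|^2}{(h+\lambda_*)^3}-\frac{\operatorname{tr}Q}{(h+\lambda_*)^2}\Big\},\qquad h=a+\tfrac12Qz\cdot z.$$
By (2.10), the left-hand side is dominated by $C(a+|z|^2)^{-2}$. Moreover,
$$\int_{\mathbb R^2}\frac{dz}{(h+\lambda_*)^2}=\frac{2\pi}{\sqrt{\det Q}\,(a+\lambda_*)},\qquad\int_{\mathbb R^2}\frac{|Qz|^2\,dz}{(h+\lambda_*)^3}=\frac{\pi\operatorname{tr}Q}{\sqrt{\det Q}\,(a+\lambda_*)}.$$
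Hence (2.9) yields
$$\lim_{R\to\infty}\frac{\mathcal F(0)-\mathcal F_{\rm PFA}(0)}{\log R}=-\frac{\operatorname{tr}Q}{16\sqrt{\det Q}\,(a+\lambda_1+\lambda_2)}.$$
Multiplying by the mass $\Theta$ of $\mu$ at $\tau=0$, we obtain Theorem 1.3(ii). $\Box$
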